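\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{On self-dual derivatives and socles for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}
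\maketitle

\begin{abstract}
In this paper, we compute the socle of the representation $\Delta \rtimes \pi$
of a $p$-adic split odd special orthogonal or symplectic group, and decide its irreducibility,
for every essentially square-integrable representation $\Delta$ of a general linear group
and every irreducible representation $\pi$.
When $\Delta$ is self-dual, the answer is obtained by comparing two integers
read off from the Langlands data of $\pi$.
As an application, we give a closed formula for the highest derivative
with respect to a self-dual supercuspidal representation,
the case left open by Atobe and Atobe--M{\'i}nguez.
\end{abstract}

\tableofcontents

\section{Introduction}
Derivatives allow one to study a representation of a $p$-adic classical group
by induction on the rank.
Let $G_n$ be the split group $\SO_{2n+1}(F)$ or $\Sp_{2n}(F)$,
and let $P_k$ be its standard parabolic subgroup with Levi factor $\GL_k(F) \times G_{n-k}$.

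\begin{defi}\label{def.der}
Let $\chi$ be an irreducible supercuspidal representation of $\GL_d(F)$,
and let $\pi$ be a representation of $G_n$ of finite length.
The \textbf{$k$-th derivative} $D_\chi^{(k)}(\pi)$ is the semisimple representation such that
\[
[\Jac_{P_{dk}}(\pi)] = \chi^k \boxtimes D_\chi^{(k)}(\pi) + \sum_i \sigma_i \boxtimes \pi_i
\]
with $\sigma_i$ irreducible and different from $\chi^k = \chi \times \dots \times \chi$.
The last nonzero derivative is called the \textbf{highest derivative},
and $\pi$ is \textbf{$\chi$-reduced} if $D_\chi^{(1)}(\pi) = 0$.
\end{defi}

Write $\chi = \rho|\cdot|^x$ with $\rho$ unitary.
The problem is to compute the highest derivative of an irreducible $\pi$ from its Langlands data.
Jantzen \cite{J3} reduced it, for self-dual $\rho$ and half-integers $x>0$, to a special family of representations,
and solved the case $x=1/2$.
Atobe \cite[Theorem 4.1]{At1} solved the case $x \geq 1$ using $A$-packets.
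Atobe--M{\'i}nguez \cite{AM} then gave explicit formulas for every non-self-dual $\chi$,
together with the socle and an irreducibility criterion for $\chi \rtimes \pi$.
For self-dual $\chi$, the highest derivative can have multiplicity and does not determine $\pi$.
A formula is known for tempered $\pi$ (see \cite[Proposition 3.6]{At1}),
and the algorithms for the Aubert duality in \cite{AM, LaM} are designed to avoid this case.
\vskip 10pt

More generally, one can ask for the socle of $\Delta \rtimes \pi$,
where $\Delta = \Delta_\rho[x,y]$ is any essentially square-integrable representation.
For general linear groups, this was answered by Lapid--M{\'i}nguez \cite{LM1}.
For $G_n$ and self-dual $\rho$, the closest earlier results are the following.
\begin{itemize}
\item
Mui{\'c} \cite{Mu} decided the reducibility when $\pi$ is a discrete series representation.
\item
Atobe \cite{At2} computed the socle when $\pi$ is of Arthur type,
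allowing shifted Speh representations in place of $\Delta$. See also Bo{\v s}njak--Stadler \cite{BS}.
\item
For arbitrary $\pi$, \cite[Proposition 3.4]{At2} gives the socle
unless $x,y \in (1/2)\Z$ and $x \geq -y \geq 0$.
\end{itemize}
\vskip 10pt

In this paper, we treat all $\Delta$ and all irreducible $\pi$.
The heart of the matter is the case of a self-dual discrete series representation $\delta = \Delta_\rho[x,-x]$.
We attach two integers to $\delta$ and $\pi$.
The first, $u$, counts the unmatched vertices of a bipartite graph formed from the non-tempered part of the Langlands data.
The second, $m$, is the multiplicity of $\delta$ in the $L$-parameter of the tempered part,
increased by one if $\delta$ is of bad parity.
Our main result (Theorem \ref{main}) says that $\delta \rtimes \pi$ is
\[
\left\{
\begin{aligned}
&\text{irreducible} &\quad&\text{if } u<m, \\
&\text{a direct sum of two inequivalent irreducible representations} &\quad&\text{if } u=m, \\
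&\text{reducible with irreducible socle} &\quad&\text{if } u>m,
\end{aligned}
\right.
\]
and it gives the Langlands data of the socle in each case.
From it we deduce:
\begin{itemize}
\item
an algorithm for the socle and the irreducibility of $\Delta \rtimes \pi$ in general (Theorem \ref{general});
in particular, this socle is always multiplicity-free of length at most two (Corollary \ref{two});
\item
a closed formula, including the multiplicity, for the highest derivative of any irreducible representation
with respect to a self-dual $\rho$ (Corollary \ref{highest});
\item
the necessary condition $u \leq m$ for $\pi$ to be unitary (Corollary \ref{unitary}).
\end{itemize}
Together with \cite{AM}, the highest derivatives are thus known for every supercuspidal $\chi$.

The proof of Theorem \ref{main} does not use $A$-packets.
The center of the Levi subgroup gives a nilpotent operator $z$ on the $\delta$-part
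of the Jacquet module of a tempered representation, and $m$ controls its order of nilpotence.
On the other hand, $u$ is the order of vanishing of a product of two intertwining operators for general linear groups,
an invariant in the style of Kang--Kashiwara--Kim--Oh \cite{KKKO}.
The new ingredient (Proposition \ref{key}) identifies a multiplicity in the Jacquet module of $\pi$
with one in the image of $z^u$.
\vskip 10pt

The sections are arranged as follows.
In \S \ref{s.rep}, we collect the facts we need and define $u$ and $m$.
In \S \ref{s.int}, we relate these integers to intertwining operators and Jacquet modules.
The main results and some examples are in \S \ref{s.main}, and the proofs are in \S \ref{s.proof}.

\subsection*{Notation}
The field $F$ is non-archimedean, local and of characteristic zero, with uniformizer $\varpi$.
Representations are smooth, complex and of finite length.
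Induction and Jacquet functors are normalized.
We write $[\Pi]$ for the semisimplification of $\Pi$ and $\soc(\Pi)$ for its socle.
We say that $\Pi$ is \textbf{SI} if $\soc(\Pi)$ is irreducible and occurs exactly once in $[\Pi]$,
and that $\Pi$ is tempered if all its constituents are.
For $a \in \Z$, set $a_+ = \max\{a,0\}$.

\section{Representations of classical groups}\label{s.rep}

\subsection{Representations of $\GL_n(F)$}
For an irreducible unitary supercuspidal $\rho$ and real numbers $x,y$ with $x-y \in \Z_{\geq 0}$,
the socle $\Delta_\rho[x,y]$ of $\rho|\cdot|^x \times \rho|\cdot|^{x-1} \times \dots \times \rho|\cdot|^y$
is called a \textbf{Steinberg representation}.
These are exactly the irreducible essentially square-integrable representations.
We let $\Delta_\rho[y-1,y]$ be the trivial representation of $\GL_0(F)$.
Every irreducible $\sigma$ is the socle
$L(\Delta_{\rho_1}[x_1,y_1], \dots, \Delta_{\rho_r}[x_r,y_r])$
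of a product of Steinberg representations with $x_1+y_1 \leq \dots \leq x_r+y_r$.
Define $e(\sigma) \in \R$ by $|\omega_\sigma(t)| = |t|^{e(\sigma)}$, where $\omega_\sigma$ is the central character.
It is additive in products, and $e(\Delta_\rho[x,y])$ has the sign of $x+y$.

We call $\sigma$ \textbf{negative} if $x_i+y_i<0$ for all $i$ (we allow $r=0$).
A representation of finite length is negative if all its constituents are.
By \cite[\S 7]{Z}, the segments of a constituent of a product of Steinberg representations are obtained
by repeatedly replacing two linked segments with their union and intersection.
If both linked segments satisfy $x+y \leq 0$, then the new nonempty ones satisfy $x+y<0$.
In particular, a product of negative representations is negative.

\begin{defi}\label{def.u}
Let $\delta = \Delta_\rho[x,-x]$, and let
$\sigma = L(\Delta_{\rho_1}[x_1,y_1], \dots, \Delta_{\rho_r}[x_r,y_r])$ with $x_i+y_i \leq 0$ for all $i$.
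Let $I$ be the set of $i$ with $\rho_i \cong \rho$ and $x_i \equiv x \bmod \Z$, and put
\begin{align*}
X &= \{ i \in I \;|\; -x-1 \leq x_i \leq x-1,\ y_i \leq -x-1 \}, \\
Y &= \{ j \in I \;|\; -x \leq x_j \leq x,\ y_j \leq -x \}.
\end{align*}
A \textbf{matching} is an injection $f$ from a subset of $X$ to $Y$
such that $x_i < x_{f(i)}$ and $y_i < y_{f(i)}$ wherever it is defined.
We let $u_\delta(\sigma)$ be the least possible number of elements of $X$ outside the domain of a matching.
\end{defi}

\begin{thm}[Lapid--M{\'i}nguez \cite{LM1}]\label{LM}
Let $\Delta$ be a Steinberg representation, and let $\sigma$ be irreducible.
\begin{enumerate}
\item
Both $\Delta \times \sigma$ and $\sigma \times \Delta$ are SI,
and the cosocle of each is isomorphic to the socle of the other.
\item
For $\delta$ and $\sigma$ as in Definition \ref{def.u},
the representation $\delta \times \sigma$ is irreducible if and only if $u_\delta(\sigma) = 0$.
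\end{enumerate}
\end{thm}
Part (2) is a special case of their matching criterion, transported by the Zelevinsky involution.
The second matching condition in that criterion is empty here, since $[x,-x]$ precedes no segment of $\sigma$.
By (1), the image of a nonzero map between $\Delta \times \sigma$ and $\sigma \times \Delta$, in either direction,
is the socle of the target; and the two socles are isomorphic only if $\Delta \times \sigma$ is irreducible.

\subsection{Representations of $\SO_{2n+1}(F)$ and $\Sp_{2n}(F)$}
Some arguments are needed for both series of groups, so we let $H_n$ denote $G_n$ or $\GL_n(F)$.
In the latter case, $\rtimes$ means $\times$, and $P_k$ has Levi factor $\GL_k(F) \times \GL_{n-k}(F)$.
Put $\mu^*(\Pi) = \sum_k [\Jac_{P_k}(\Pi)]$.
The geometric lemma \cite{BZ} and Tadi{\'c}'s formula \cite{T} give
$\mu^*(\sigma \rtimes \Pi) = M^*(\sigma) \rtimes \mu^*(\Pi)$,
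where $M^*$ is multiplicative and
\[
M^*(\Delta_\rho[x,y]) = \sum_{y-1 \leq i \leq j \leq x}
\left(\Delta_\rho[i,y]^\vee \times \Delta_\rho[x,j+1]\right) \otimes \Delta_\rho[j,i+1].
\]
For $H_n = \GL_n(F)$, only the terms with $i=y-1$ are kept.
The exponent $e$ of the first factor is $e(\Delta_\rho[x,y]) - e(\Delta_\rho[j,y]) - e(\Delta_\rho[i,y])$.
Hence, for an irreducible negative $\tau$ and a unitary Steinberg representation $\delta$,
\begin{align}
M^*(\tau) &= \tau \otimes 1 + (\text{terms $\sigma \otimes \sigma'$ with $e(\sigma) > e(\tau)$}), \label{Mtau}\\
M^*(\delta) &= (\delta + \delta^\vee) \otimes 1 + 1 \otimes \delta
+ (\text{terms $\sigma \otimes \sigma'$ with $e(\sigma) > 0$}), \label{Mdelta}
\end{align}
where $\delta^\vee \otimes 1$ is omitted for $\GL_n(F)$.
If $\Theta$ is tempered, then each irreducible term $\sigma \otimes \Theta'$ of $\mu^*(\Theta)$ has $e(\sigma) \geq 0$,
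and $\sigma$ and $\Theta'$ are tempered when $e(\sigma)=0$ (\cite[\S III]{W}).

For an irreducible negative $\tau$ and an irreducible tempered representation $T$ of $H_n$, we put
\[
L(\tau;T) = \soc(\tau \rtimes T).
\]
By the Langlands classification \cite{K}, this is irreducible and determines $(\tau,T)$,
and every irreducible representation of $G_n$ is of this form.
For $\tau = L(\Delta_1, \dots, \Delta_r)$, it is the usual $L(\Delta_1, \dots, \Delta_r; T)$.

The next lemma is a standard consequence of the MVW involution \cite{MVW}; see \cite[\S\S 2--3]{AM}.
\begin{lem}\label{mvw}
Let $\sigma$ and $\pi$ be irreducible representations of $\GL_k(F)$ and $G_n$.
Then $[\sigma \rtimes \pi] = [\sigma^\vee \rtimes \pi]$,
and the cosocle of $\sigma \rtimes \pi$ is isomorphic to $\soc(\sigma^\vee \rtimes \pi)$.
If $\sigma$ is self-dual and each irreducible subrepresentation of $\sigma \rtimes \pi$
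occurs once in $[\sigma \rtimes \pi]$, then $\sigma \rtimes \pi$ is semisimple.
\end{lem}
Indeed, under the last hypothesis the socle maps isomorphically onto the cosocle.
So it has a complement, which must be zero.

\begin{thm}[Harish-Chandra {\cite[\S III.4]{W}}, Goldberg \cite{G}]\label{gold}
Every irreducible tempered representation $T$ of $G_n$ is a direct summand of some
$\delta_1 \times \dots \times \delta_r \rtimes T_0$,
where $\delta_1, \dots, \delta_r$ and $T_0$ are discrete series representations.
These are unique up to permuting the $\delta_i$ and replacing them with their contragredients.
The induced representation is a multiplicity-free direct sum of $2^l$ irreducible representations,
where $l$ is the number of inequivalent $\delta_i$ with $\delta_i \rtimes T_0$ reducible.
\end{thm}

\begin{defi}\label{def.m}
For a self-dual discrete series representation $\delta$ and for $T$ as above, put
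\[
m_\delta(T) = 2\,\#\{ i \;|\; \delta_i \cong \delta\} +
\begin{cases}
1 & \text{if $\delta \rtimes T_0$ is irreducible}, \\
0 & \text{otherwise}.
\end{cases}
\]
\end{defi}
In Arthur's parametrization \cite{Ar}, let $T = \pi(\phi,\eta)$ and $\delta = \Delta_\rho[x,-x]$,
and let $m_\phi$ be the multiplicity of $\rho \boxtimes S_{2x+1}$ in $\phi$.
Then $m_\delta(T) = m_\phi$ if $\rho \boxtimes S_{2x+1}$ is of the same type as $\phi$,
and $m_\delta(T) = m_\phi+1$ otherwise.
The summands of $\delta \rtimes T$ are the $\pi(\phi + (\rho \boxtimes S_{2x+1})^2, \eta')$ with $\eta'$ extending $\eta$.
This dictionary is not used in the proofs.

\subsection{Jacquet modules of standard modules}
Let $\sigma$ be a product of irreducible representations of general linear groups, of total degree $k$.
For a representation $\Pi$ of $H_n$, we denote by $\Jac^\sigma(\Pi)$ the direct summand of $\Jac_{P_k}(\Pi)$
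whose constituents have $\GL_k(F)$-part with the same cuspidal support as $\sigma$.
The functor $\Jac^\sigma$ is exact.

\begin{lem}\label{lead}
Let $\tau$ be irreducible and negative, let $\delta$ be a unitary Steinberg representation,
and let $\Theta$ be a tempered representation of $H_n$.
\begin{enumerate}
\item
Every constituent of $\Jac^\delta(\Theta)$ is of the form $\delta \boxtimes T_1$ with $T_1$ tempered.
\item
Every term $\sigma \otimes \Pi'$ of $\mu^*(\tau \rtimes \Theta)$ has $e(\sigma) \geq e(\tau)$, and
\[
\Jac^\tau(\tau \rtimes \Theta) \cong \tau \boxtimes \Theta, \quad
\Jac^{\tau \times \delta}(\tau \rtimes \Theta) \cong \tau \times \Jac^\delta(\Theta).
\]
Here $\times$ is induction in the general linear factor.
\item
If $\kappa$ is negative and SI, and $T$ is irreducible and tempered,
then $\kappa \rtimes T$ is SI with socle $L(\soc(\kappa);T)$.
\item
The representation $L(\tau;\delta)$ occurs once in $[\delta \times \tau]$, and all other constituents are negative.
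\end{enumerate}
\end{lem}
\begin{proof}
(1) Two centered segments contained in the segment of $\delta$ always meet.
So $\delta$ is the only irreducible tempered representation with its cuspidal support.

(2) By \eqref{Mtau}, among the subquotients in the geometric lemma,
only the one corresponding to $\tau \otimes 1$ can have exponent $e(\tau)$, and none has smaller exponent.
For $P_{\deg \tau + j}$, this subquotient is $\tau \times \Jac_{P_j}(\Theta)$.

(3) Since $\kappa$ is indecomposable, its constituents have the same cuspidal support.
By (2), $\soc(\kappa) \otimes T$ occurs once in $\mu^*(\kappa \rtimes T)$.
By Frobenius reciprocity, it occurs in $\mu^*$ of every nonzero subrepresentation.

(4) By the union-intersection rule, a constituent which is not negative is of the form $L(\tau';\delta)$,
with $\tau'$ negative and of the same cuspidal support as $\tau$.
It contributes $\tau' \boxtimes \delta$ to $\Jac^\tau(\tau \times \delta) = \tau \boxtimes \delta$.
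\end{proof}

\subsection{Derivatives}
Definition \ref{def.der} makes sense for $H_n$.
Let $\pi$ be irreducible with highest derivative $D_\chi^{(k)}(\pi)$.
We recall the following facts (\cite{J0, M}, \cite[Proposition 2.7]{At1}, \cite[\S 3.2]{AM}).
\begin{itemize}
\item
The highest derivative is a multiple of an irreducible representation $\pi_0$,
and $\pi \hookrightarrow \chi^k \rtimes \pi_0$.
In particular, $\pi$ is $\chi$-reduced if and only if it embeds in no $\chi \rtimes \pi_1$ with $\pi_1$ irreducible.
\item
Suppose that $H_n = \GL_n(F)$ or that $\chi$ is not self-dual.
Then $D_\chi^{\max}(\pi) = D_\chi^{(k)}(\pi)$ is irreducible, and $\chi^r \rtimes \pi$ is SI.
Its socle $S_\chi^{(r)}(\pi)$ is the unique irreducible representation with highest derivative $\pi_0$ of order $k+r$.
\end{itemize}
In the second situation, the Langlands data of $D_\chi^{\max}(\pi)$ and $S_\chi^{(r)}(\pi)$
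are given explicitly in \cite{J0, M} for $\GL_n(F)$, and in \cite[\S\S 2, 6, 7]{AM} for $G_n$.

The following reduction is of a well-known kind; compare \cite{LM1} and \cite[Propositions 3.6, 3.7]{At2}.
\begin{prop}\label{rec}
Let $\Delta = \Delta_\rho[x,y]$, $\chi = \rho|\cdot|^x$ and $\Delta' = \Delta_\rho[x-1,y]$.
If $H_n = G_n$, assume that neither $\chi$ nor $\Delta$ is self-dual.
Let $\pi$ be an irreducible representation of $H_n$ with highest derivative $\pi_0 = D_\chi^{(k)}(\pi)$.
Then $\Delta' \rtimes \pi_0$ is $\chi$-reduced, and if $\soc(\Delta' \rtimes \pi_0) = \bigoplus_i \pi_i'$
with $\pi_i'$ irreducible, then
\begin{equation}\label{eq.rec}
\soc(\Delta \rtimes \pi) \cong \bigoplus_i S_\chi^{(k+1)}(\pi_i').
\end{equation}
If $\Delta' \rtimes \pi_0$ is SI, then so is $\Delta \rtimes \pi$.
\end{prop}
\begin{proof}
Put $\Pi = \Delta' \rtimes \pi_0$ and $\Pi_1 = \chi^{k+1} \rtimes \Pi$.
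Since $\Delta \times \chi^k$ is irreducible, we have
\[
\Delta \rtimes \pi \hookrightarrow \Delta \times \chi^k \rtimes \pi_0
\cong \chi^k \times \Delta \rtimes \pi_0 \hookrightarrow \Pi_1.
\]
For $G_n$, the hypotheses say that $\chi$ differs from $\chi^\vee$ and from $\rho^\vee|\cdot|^{-y}$.
Hence the formula for $M^*$ shows that $\Pi$ is $\chi$-reduced, that
$\Jac^{\chi^{k+1}}(\Pi_1) \cong \chi^{k+1} \boxtimes \Pi$,
and that $D_\chi^{(k+1)}(\Delta \rtimes \pi) = [\Pi]$.
Thus $\Jac^{\chi^{k+1}}$ kills $\Pi_1/(\Delta \rtimes \pi)$.
By Frobenius reciprocity, it kills no nonzero subrepresentation of $\Pi_1$.
Therefore $\soc(\Delta \rtimes \pi) = \soc(\Pi_1)$.

Each irreducible subrepresentation of $\Pi_1$ has highest derivative of order $k+1$,
so $\Jac^{\chi^{k+1}}$ sends it to an irreducible subrepresentation of $\chi^{k+1} \boxtimes \Pi$.
Hence $\soc(\Pi_1)$ is no longer than $\soc(\Pi)$.
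It contains $\bigoplus_i \soc(\chi^{k+1} \rtimes \pi_i')$, which proves \eqref{eq.rec}.
Finally, the multiplicity of $S_\chi^{(k+1)}(\pi_i')$ in $[\Pi_1]$ is at most that of $\pi_i'$ in $[\Pi]$.
\end{proof}

For general linear groups, iterating \eqref{eq.rec} computes $\soc(\Delta \times \sigma)$.
It also shows that $\sigma \mapsto \soc(\Delta \times \sigma)$ is injective,
since \eqref{eq.rec} can be read backwards.

\section{Intertwining operators}\label{s.int}
In this section, we fix a self-dual discrete series representation $\delta = \Delta_\rho[x,-x]$,
and write $\delta_s = \delta|\det|^s$.
We use the basic properties of standard intertwining operators in \cite[\S\S IV--V]{W}.
They are meromorphic, factor into operators of rank one, and are nonzero wherever they are holomorphic.
We also need the following result of Harish-Chandra (see \cite[\S IV]{W}, \cite[\S 5.4]{Si}).
\begin{itemize}
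\item[(HC)]
Consider induction from a discrete series representation of a maximal Levi subgroup.
If this representation is fixed by a nontrivial element of the relative Weyl group
and the induced representation is irreducible,
then the standard operator has a simple pole at $s=0$.
Otherwise it is holomorphic and bijective at $s=0$.
\end{itemize}

\subsection{The operator $z$}
Let $E$ be a representation of $H_n$ with a nilpotent endomorphism $z$.
We write $\delta_z \boxtimes E$ for the space of $\delta \boxtimes E$ with the same action of $H_n$,
and with $g$ in the general linear group acting by $\delta(g) \otimes |\det g|^z$.

\begin{lem}\label{z}
For a tempered representation $\Theta$ of $H_n$, we have
$\Jac^\delta(\Theta) \cong \delta_z \boxtimes E(\Theta)$
for a tempered representation $E(\Theta)$ with a nilpotent endomorphism $z$.
\end{lem}
\begin{proof}
By Lemma \ref{lead} (1), the central element $\varpi$ acts on $\Jac^\delta(\Theta)$ by
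$\omega_\delta(\varpi)|\varpi|^{z\deg \delta}$ for a unique nilpotent endomorphism $z$.
After twisting by $|\det|^{-z}$, the center of the general linear group acts by $\omega_\delta$.
A representation of finite length with central character $\omega_\delta$ and all constituents isomorphic to $\delta$
is square-integrable by Casselman's criterion, and hence semisimple (\cite[\S III.1]{W}).
Applying this to the vectors fixed by compact open subgroups of the second factor,
we see that the twist is $\delta \boxtimes E(\Theta)$.
\end{proof}

\subsection{Tempered representations}
\begin{prop}\label{temp}
Let $T$ be an irreducible tempered representation of $G_n$, and put $m = m_\delta(T)$.
\begin{enumerate}
\item
The representation $\delta \rtimes T$ is irreducible if $m>0$,
and is a direct sum of two inequivalent irreducible representations if $m=0$.
Each summand has invariant $m+2$.
\item
If $m \leq 1$, then $E(T) = 0$.
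If $m \geq 2$, there is a unique irreducible tempered $T^-$ with $T \hookrightarrow \delta \rtimes T^-$.
\item
If $m \geq 2$, then $[z^j E(T)] = (m-1-j)_+ \cdot T^-$ for every $j \geq 1$.
\end{enumerate}
\end{prop}
\begin{proof}
For a discrete series $\delta'$ and a tempered $\Theta$, \eqref{Mdelta} and the proof of Lemma \ref{lead} (1) give
\begin{equation}\label{eq.E}
[E(\delta' \rtimes \Theta)] = \delta' \rtimes [E(\Theta)] +
\begin{cases} 2[\Theta] & \text{if } \delta' \cong \delta, \\ 0 & \text{otherwise}. \end{cases}
\end{equation}
Since $E(T_0)=0$ for a discrete series $T_0$, we get $E(T)=0$ for $m \leq 1$.
If $m=0$, then $[E(\delta \rtimes T)] = 2T$, and $E$ kills no summand of $\delta \rtimes T$,
so that $\delta \rtimes T$ has length at most two.
Now (1) follows by counting summands in Theorem \ref{gold}.

Let $m \geq 2$. By Theorem \ref{gold}, some $T^-$ exists, and $m_\delta(T^-) = m-2$. We claim that
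\begin{equation}\label{eq.class}
[E(T)] = (m-1)\,T^- + T',
\end{equation}
where $T'=0$ if $m=2$ or $m$ is odd.
Otherwise $T'$ is irreducible and inequivalent to $T^-$,
and both are summands of one representation induced from a discrete series.
For $m=2$, each of the two summands of $\delta \rtimes T^-$ takes one of the two copies of $T^-$ in \eqref{eq.E}.
For $m \geq 3$, we have $T = \delta \rtimes T^-$, so $[E(T)] = 2T^- + \delta \rtimes [E(T^-)]$.
The claim follows by induction from (1) and the multiplicity-freeness in Theorem \ref{gold}.
The term $T'$ first appears for $m=4$, as the second summand of $\delta \rtimes (T^-)^-$.
Since \eqref{eq.class} determines $T^-$, we obtain (2).

Part (3) is clear for $m=2$. Let $m \geq 3$, and let $N$ be minimal with $z^N E(T)=0$.
We shall show that
\begin{equation}\label{eq.N}
m \leq h \leq N+1,
\end{equation}
where $h$ is the order of the pole at $s=0$ of the standard operator
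$J(s) \colon \delta_s \rtimes T \to \delta_{-s} \rtimes T$.

Realize $T$ as in Theorem \ref{gold}.
The scalar $J(-s)J(s)$ is the product of the corresponding scalars in rank one:
one for $\delta_s \rtimes T_0$, and two for each $\delta_i$.
By (HC), it has a pole of order $2m$. Hence $h \geq m$.

For the other inequality, let $R = \C[s]/(s^{h+1})$,
and consider $I = \delta_s \rtimes T$ with coefficients in $R$.
This is a tempered representation of finite length.
Put $V = \Jac^\delta(I)$, with its operator $z$ from Lemma \ref{z}.
Let $V^\circ \subset V$ be the image of the functions supported in the open Bruhat cell.
By the geometric lemma and \eqref{Mdelta}, $V/V^\circ$ has a filtration with the two subquotients
\[
\delta_z \boxtimes (\delta_s \rtimes E(T)) \quad\text{and}\quad \delta_s \boxtimes T.
\]
The first is killed by $z^N$ and the second by $z-s$. So $(z-s)z^N V \subset V^\circ$.
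The map $f \mapsto (s^h J(s)f)(1)$ induces an $R$-linear equivariant map
$\lambda \colon V \to \delta_{-s} \boxtimes T$, which is nonzero modulo $s$.
For $f$ supported in the open cell, the integral defining $(J(s)f)(1)$ is taken over a compact set,
so it is holomorphic in $s$.
Thus the values of $\lambda$ on $V^\circ$ are divisible by $s^h$.
As $z$ acts by $-s$ on the target, we have $\lambda \circ (z-s)z^N = \pm 2s^{N+1}\lambda$.
This forces $N+1 \geq h$, and proves \eqref{eq.N}.

Put $E_j = z^jE(T)/z^{j+1}E(T)$. Each $E_{j+1}$ is a quotient of $E_j$, and $E_{m-2} \neq 0$ by \eqref{eq.N}.
A constituent of $E_{m-2}$ therefore occurs in all of $E_0, \dots, E_{m-2}$.
By \eqref{eq.class}, it is $T^-$, and this accounts for all copies of $T^-$.
Since $T'$ occurs at most once in $E(T)$, it can only occur in $E_0$. This proves (3).
\end{proof}

\subsection{Non-tempered representations}
For an irreducible representation $\sigma$ of a general linear group, let
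\[
A_\sigma(s) \colon \sigma \times \delta_s \to \delta_s \times \sigma, \quad
B_\sigma(s) \colon \delta_s \times \sigma \to \sigma \times \delta_s
\]
be the standard operators, multiplied by powers of $s$ so as to be holomorphic and nonzero at $s=0$.
The product $A_\sigma(s)B_\sigma(s)$ is a nonzero scalar function.
We denote its order of vanishing at $s=0$ by $\dd(\sigma)$.
By Theorem \ref{LM} (1), the images of $A_\sigma(0)$ and $B_\sigma(0)$ are the socles of their targets,
and $\dd(\sigma)=0$ if and only if $\delta \times \sigma$ is irreducible.

If $\tau$ is irreducible and negative with $\dd(\tau)>0$, we put
\[
\tau^\flat = \soc(\delta \times \tau).
\]
It differs from the cosocle $L(\tau;\delta)$, so it is negative by Lemma \ref{lead} (4).

\begin{prop}\label{key}
Let $\tau$ be irreducible and negative with $\dd(\tau)>0$,
and let $T$ be an irreducible tempered representation of $H_n$.
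For every irreducible $T_1$, the multiplicity of $\tau^\flat \otimes T_1$ in $\mu^*(L(\tau;T))$
equals the multiplicity of $T_1$ in $[z^{\dd(\tau)}E(T)]$.
\end{prop}
\begin{proof}
Put $\pi = L(\tau;T)$, $\omega = L(\tau;\delta)$, $E = E(T)$ and
\[
V = \tau \times (\delta_z \boxtimes E), \quad W = (\delta_z \boxtimes E) \times \tau.
\]
Call a subquotient of $V$ or $W$ negative if the general linear parts of its constituents are negative.
By Lemma \ref{lead} (4), this means that none of them is $\omega$.
By Lemma \ref{lead} (2), $M = \Jac^{\tau \times \delta}(\pi)$ is a subrepresentation of $V$.
It has the following two properties.
\begin{enumerate}
\item[(a)] The quotient $V/M$ is negative.
\item[(b)] No irreducible quotient of $M$ is negative.
\end{enumerate}
For (a), put $\Pi = (\tau \rtimes T)/\pi$, so that $V/M = \Jac^{\tau \times \delta}(\Pi)$.
We have $\Jac^\tau(\Pi)=0$ by Lemma \ref{lead} (2).
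As $\Jac^\tau(\omega) \neq 0$, the transitivity of Jacquet functors shows that $\omega$ does not occur in $V/M$.
For (b), a quotient $\tau' \boxtimes T_1$ with $\tau'$ negative has $T_1$ tempered,
and gives $\pi \hookrightarrow \tau' \rtimes T_1$.
Then $\pi = L(\tau';T_1)$ with $\deg \tau' > \deg \tau$, which is impossible.

At most one subrepresentation of $V$ satisfies (a) and (b).
Indeed, if $M_1$ and $M_2$ both do, then the image of $M_1$ in $V/M_2$ is negative, and hence zero.

Now substitute $z$ for $s$ in the Taylor expansions of $A_\tau(s)$ and $B_\tau(s)$, taken in the compact picture.
We obtain equivariant maps $A \colon V \to W$ and $B \colon W \to V$
such that $AB$ is $z^{\dd(\tau)}$ times an invertible polynomial in $z$.
Choose a composition series of $E$ refining the filtration by the kernels of the powers of $z$,
and let $E_i$ be its factors.
It induces filtrations of $V$ and $W$ with subquotients
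$(\tau \times \delta) \boxtimes E_i$ and $(\delta \times \tau) \boxtimes E_i$,
on which $A$ and $B$ act by $A_\tau(0)$ and $B_\tau(0)$.
The cokernel of $B_\tau(0)$ is negative, so the cokernel of $B$ is negative.
The only irreducible quotient of $(\delta \times \tau) \boxtimes E_i$ is $\omega \boxtimes E_i$,
so $W$ has no negative irreducible quotient.
Thus $\im(B)$ satisfies (a) and (b), and $M = \im(B)$.

The image of $A_\tau(0)$ is $\tau^\flat$, which occurs once in $[\tau \times \delta]$.
Hence $\tau^\flat$ does not occur in the kernel of $A_\tau(0)$, nor in the kernel of $A$.
So $\tau^\flat \boxtimes T_1$ has the same multiplicity in $M$ as in
\[
A(M) = \im(AB) = (\delta_z \boxtimes z^{\dd(\tau)}E) \times \tau.
\]
This is the assertion.
\end{proof}

A general matching formula for the poles of intertwining operators involving ladder representations
is given by Droschl \cite[\S 4.4]{D}.
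We prove the case we need directly, using the methods of \cite{KKKO} and \cite[\S 2]{LM2}.

\begin{prop}\label{d=u}
Let $\tau$ be irreducible and negative. Then $\dd(\tau) = u_\delta(\tau)$.
If this number is positive, then $u_\delta(\tau^\flat) = u_\delta(\tau)-1$.
\end{prop}
\begin{proof}
Let $\sigma$ be irreducible, and let $\sigma'$ be the socle of $\sigma \times \delta$ or of $\delta \times \sigma$.
Composing $A_\sigma(s)$ with $A_\delta(s)$, and $B_\sigma(s)$ with $B_\delta(s)$, and restricting, we obtain operators
\[
A'(s) \colon \sigma' \times \delta_s \to \delta_s \times \sigma', \quad
B'(s) \colon \delta_s \times \sigma' \to \sigma' \times \delta_s.
\]
They equal $s^\alpha A_{\sigma'}(s)$ and $s^\beta B_{\sigma'}(s)$ with $\alpha, \beta \geq 0$,
up to units. As $\delta \times \delta$ is irreducible, $A_\delta(0)$ and $B_\delta(0)$ are nonzero scalars.
Hence
\begin{equation}\label{eq.ab}
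\dd(\sigma') = \dd(\sigma) - \alpha - \beta.
\end{equation}
If $\sigma' = \soc(\sigma \times \delta)$ and $\dd(\sigma)>0$, then $A_\sigma(0)$ kills $\sigma'$.
Since $A'(0)$ is a multiple of the restriction of $A_\sigma(0) \times 1$, we get $\alpha \geq 1$,
and so $\dd(\sigma') < \dd(\sigma)$.

Put $u = u_\delta(\tau)$ and $\omega_r = L(\tau;\delta^r)$, so that $\omega_{r+1} = \soc(\omega_r \times \delta)$.
In Definition \ref{def.u}, each copy of $\delta$ lies in $Y$ but not in $X$, and can be matched with any element of $X$.
Hence $u_\delta(\omega_r) = (u-r)_+$.
By Theorem \ref{LM} (2), $\dd(\omega_r)=0$ if and only if $r \geq u$.
The previous paragraph now gives $\dd(\tau) \geq u$.

For the converse, we may assume $\dd(\tau)>0$. We have
$\omega_{u+1} \cong \delta \times \omega_u \hookrightarrow \delta \times \tau \times \delta^u$.
By Frobenius reciprocity, $\tau^\flat \otimes \delta^u$ occurs in $\mu^*(\omega_{u+1})$.
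Proposition \ref{key} for general linear groups shows that $z^{\dd(\tau)}E(\delta^{u+1}) \neq 0$.
By \eqref{Mdelta}, $E(\delta^{u+1})$ has length $u+1$. Hence $\dd(\tau) \leq u$.

Finally, take $\sigma = \tau$ and $\sigma' = \tau^\flat$ in \eqref{eq.ab}.
For a negative $\tau'$, the standard operator $\delta_s \times \tau' \to \tau' \times \delta_s$
converges at $s=0$, so it equals $B_{\tau'}(s)$.
This applies to $\tau$ and $\tau^\flat$, whereas $B_\delta(s)$ is $s$ times the standard operator by (HC).
Hence $\beta = 1$.
To compute $\alpha$, we use \cite[Lemma 3.1]{KKKO} in the form of \cite[Corollary 2.2]{LM2}:
if $\sigma_2$ is irreducible, and subrepresentations $0 \neq U \subset \sigma_1 \times \sigma_2$
and $U' \subset \sigma_2 \times \sigma_3$ satisfy $U \times \sigma_3 \subset \sigma_1 \times U'$,
then $U' = \sigma_2 \times \sigma_3$.
If $\alpha>0$, then $\tau^\flat \times \delta \subset \delta \times \ker A_\tau(0)$,
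and we would get $A_\tau(0)=0$.
Hence $\alpha=0$ and $\dd(\tau^\flat) = \dd(\tau)-1$.
\end{proof}

\section{Socles and derivatives}\label{s.main}
In this section, $\pi = L(\tau;T)$ is an arbitrary irreducible representation of $G_n$.

\subsection{Statements}
\begin{thm}\label{main}
Let $\delta$ be a self-dual discrete series representation.
Put $u = u_\delta(\tau)$ and $m = m_\delta(T)$, and define
\[
\pi^\sharp = \bigoplus_{T' \subset \delta \rtimes T} L(\tau;T'), \qquad
\pi^\flat = L(\soc(\delta \times \tau);T) \quad \text{if } u>0,
\]
where $T'$ runs over the irreducible summands, of which there are two if $m=0$ and one if $m>0$.
\begin{enumerate}
\item
If $u<m$, then $\delta \rtimes \pi = \pi^\sharp$ is irreducible.
\item
If $u=m$, then $\delta \rtimes \pi$ is a direct sum of two inequivalent irreducible representations.
It equals $\pi^\sharp$ if $m=0$, and $\pi^\sharp \oplus \pi^\flat$ if $m>0$.
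\item
If $u>m$, then $\soc(\delta \rtimes \pi) = \pi^\flat$, and $\pi^\flat$ occurs exactly twice in $[\delta \rtimes \pi]$.
\item
There is at most one irreducible $\pi_1$ with $\pi \hookrightarrow \delta \rtimes \pi_1$.
If $m \geq u+2$, it exists and equals $L(\tau;T^-)$.
If $m \leq u+1$, it exists if and only if $\tau \hookrightarrow \delta \times \tau_1$ for some irreducible $\tau_1$,
and then it equals $L(\tau_1;T)$.
\end{enumerate}
\end{thm}

The other Steinberg representations are handled by the next theorem.
Its first part is essentially known (see \cite[Proposition 6.1]{AM} and \cite[Proposition 3.4]{At2}).

\begin{thm}\label{general}
Suppose that $\Delta = \Delta_\rho[x,y]$ is not self-dual.
\begin{enumerate}
\item
If $x+y<0$, then $\Delta \rtimes \pi$ is SI with socle $L(\soc(\Delta \times \tau);T)$.
\item
If $x+y \geq 0$, then $\rho|\cdot|^x$ is not self-dual, and $\soc(\Delta \rtimes \pi)$ is given by \eqref{eq.rec}.
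After at most $x-y+1$ such steps, the segment is empty, or we reach (1) or Theorem \ref{main}.
\item
The representation $\Delta \rtimes \pi$ is irreducible if and only if
$\soc(\Delta \rtimes \pi) \cong \soc(\Delta^\vee \rtimes \pi)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{two}
For any $\Delta = \Delta_\rho[x,y]$, the socle of $\Delta \rtimes \pi$ is multiplicity-free of length at most two,
and $\pi$ is determined by $\Delta$ and any one of its irreducible summands.
The length is two if and only if $\rho$ is self-dual, $x,y \in (1/2)\Z$, $x \geq -y \geq 0$,
and $u_\delta(\tau_*) = m_\delta(T_*)$, where $\delta = \Delta_\rho[-y,y]$ and
\[
L(\tau_*;T_*) = D^{\max}_{\rho|\cdot|^{-y+1}} \circ \dots \circ D^{\max}_{\rho|\cdot|^{x}}(\pi).
\]
The composition is empty if $x=-y$.
\end{cor}

Now let $\rho$ be self-dual and supercuspidal, and take $\delta = \rho$.
In Definition \ref{def.u}, the sets $X$ and $Y$ then index the segments of $\tau$
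of the form $\Delta_\rho[-1,y_i]$ and $\Delta_\rho[0,y_j]$, respectively.
Go through $Y$ in order of increasing $y_j$,
and match $j$ with an unused $i \in X$ satisfying $y_i<y_j$ whenever there is one.
This gives a matching of maximal size, so $u_\rho(\tau)$ elements of $X$ remain.
Suppose that $l$ elements of $Y$ remain, and let $\tau_0$ be obtained from $\tau$
by replacing $\Delta_\rho[0,y_j]$ with $\Delta_\rho[-1,y_j]$ for each of them.
By \cite{J0, M} (see \cite[Theorem 2.4]{At1}), $\tau_0 = D_\rho^{(l)}(\tau)$ is the highest derivative of $\tau$.

\begin{cor}\label{highest}
With this notation, put $u = u_\rho(\tau)$, $m = m_\rho(T)$ and
\[
t = \left\lfloor \frac{m-u}{2} \right\rfloor_+, \qquad
c = \left\lfloor \frac{m-u-1}{2} \right\rfloor_+.
\]
Let $T_t$ be obtained from $T$ by applying $T \mapsto T^-$ a total of $t$ times.
Thus, if $T = \pi(\phi,\eta)$, then $T_t = \pi(\phi-\rho^{2t}, \eta)$ with $\eta$ restricted.
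\begin{enumerate}
\item
The highest derivative of $\pi$ with respect to $\rho$ is
\[
D_\rho^{(l+t)}(\pi) = 2^c \cdot L(\tau_0;T_t).
\]
\item
Suppose that $\pi$ is $\rho$-reduced, and let $k \geq 1$.
The irreducible representations whose highest derivative has order $k$ and is a multiple of $\pi$
are obtained by applying Theorem \ref{main} (1)--(3) $k$ times.
There are two of them if $0 \leq u-m < k$, and one otherwise.
\end{enumerate}
\end{cor}

Since unitary induction gives semisimple representations, Theorem \ref{main} (3) also has the following consequence.
\begin{cor}\label{unitary}
If $L(\tau;T)$ is unitary, then $u_\delta(\tau) \leq m_\delta(T)$ for every self-dual discrete series representation $\delta$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item
Theorem \ref{main} and Corollary \ref{highest} do not depend on the endoscopic classification,
apart from their translation into $L$-parameters.
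Theorem \ref{general} (2) is a recursion and not a closed formula; to carry it out, one uses the formulas of \cite{AM}.
\item
The Aubert duality preserves lengths and is computed in \cite{AM, LaM}.
So we can also decide the irreducibility of $Z \rtimes \pi$ when $Z$ is the Zelevinsky dual of a Steinberg representation,
for example a character of $\GL_k(F)$.
\item
We do not determine the full composition series in Theorem \ref{main} (3),
and we do not treat general Speh representations in place of $\Delta$.
\end{enumerate}
\end{rem}

\subsection{Examples}
First consider $\pi = L((\rho|\cdot|^{-1})^a, \Delta_\rho[0,-1]^b; \pi(\phi,\eta))$,
which is the family of \cite[Theorem 4.1]{At1} with $x=1$.
Let $\rho$ be of the same type as $\phi$, with multiplicity $m$ in $\phi$.
No pair can be matched, so $u=a$ and $l=b$.
Hence $\rho \rtimes \pi$ is irreducible if and only if $a<m$, and the highest derivative is
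\[
D_\rho^{(b+t)}(\pi) = 2^{c} \cdot L((\rho|\cdot|^{-1})^{a+b}; \pi(\phi-\rho^{2t},\eta)),
\]
with $t = \lfloor (m-a)/2 \rfloor_+$ and $c = \lfloor (m-a-1)/2 \rfloor_+$.
For $a=b=0$, we recover \cite[Proposition 3.6 (3)]{At1}.

Next let $G_n = \Sp_{2n}(F)$ and $\rho = \1$, and use the notation of \cite[\S 4.2]{At1},
so that $\pi(3^+)$ is the Steinberg representation of $\SL_2(F)$.
The representation $L(\Delta[-1,-2];\pi(3^+))$ is $\1$-reduced, with $u=1$ and $m=0$.
By Corollary \ref{highest} (2), it is the highest derivative of order $2$ of exactly two irreducible representations.
They are $L(\Delta[0,-2];\pi(1^\epsilon,1^\epsilon,3^+))$ for $\epsilon = \pm$,
the pair that could not be separated at the end of \cite[\S 4.2]{At1}.

Finally, take $\delta = \Delta[1,-1]$ and $\pi_a = L((|\cdot|^{-2})^a;\pi(3^+))$.
Then $u=a$ and $m=1$. So $\delta \rtimes \pi_0$ is irreducible,
\[
\delta \rtimes \pi_1 = L(|\cdot|^{-2};\pi(3^+,3^+,3^+)) \oplus L(\Delta[1,-2];\pi(3^+)),
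\]
and for $a \geq 2$ the representation $\delta \rtimes \pi_a$ is reducible with socle
$L((|\cdot|^{-2})^{a-1}, \Delta[1,-2];\pi(3^+))$.

\section{Proofs of the main results}\label{s.proof}

\subsection{The self-dual case}
\begin{proof}[Proof of Theorem \ref{main}]
Put $\Pi = \delta \rtimes \pi$. It is a subrepresentation of $\Pi_1 = \delta \times \tau \rtimes T$.
By Lemma \ref{lead} (2), $[\Jac^\tau(\Pi_1)] = \tau \boxtimes [\delta \rtimes T]$.
By Tadi{\'c}'s formula, all of this already occurs in $[\Jac^\tau(\Pi)]$.
Each summand $L(\tau;T')$ of $\pi^\sharp$ is a constituent of $\Pi_1$, and contributes $\tau \boxtimes T'$.
Hence
\begin{equation}\label{eq.once}
\text{each summand of $\pi^\sharp$ occurs exactly once in $[\Pi]$.}
\end{equation}

Suppose that $u=0$. Then $\Pi_1 \cong \tau \times \delta \rtimes T$ has socle $\pi^\sharp$.
By \eqref{eq.once} and Lemma \ref{mvw}, $\Pi$ is semisimple and equal to $\pi^\sharp$.
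This proves (1) and (2) when $u=0$.

Suppose from now on that $u>0$. By Proposition \ref{d=u}, we have $\dd(\tau)=u$.
The kernel $\kappa$ of $B_\tau(0)$ is negative and SI with socle $\tau^\flat$, and there is an exact sequence
\[
0 \longrightarrow \kappa \rtimes T \longrightarrow \Pi_1 \longrightarrow \tau \times \delta \rtimes T.
\]
By Lemma \ref{lead} (3), we conclude that
\begin{equation}\label{eq.soc}
\soc(\Pi) \hookrightarrow \pi^\flat \oplus \pi^\sharp.
\end{equation}

For a representation $\Pi'$, let $\nu(\Pi')$ be the multiplicity of $\tau^\flat \otimes T$ in $\mu^*(\Pi')$.
This function is additive in exact sequences.
By Frobenius reciprocity,
\begin{equation}\label{eq.pos}
\nu(\pi^\flat)>0, \quad\text{and}\quad \nu(\Pi')>0 \text{ for every nonzero subrepresentation $\Pi'$ of $\Pi_1$}.
\end{equation}
A summand $T'$ of $\delta \rtimes T$ has $m_\delta(T') = m+2$ and $(T')^- = T$.
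So Propositions \ref{key} and \ref{temp} give
\begin{equation}\label{eq.sharp}
\nu(L(\tau;T')) = (m+1-u)_+.
\end{equation}
To compute $\nu(\Pi)$, note that all exponents in $\mu^*(\pi)$ are at least $e(\tau)$.
Hence only the first terms in \eqref{Mdelta} contribute to $\Jac^{\tau \times \delta}(\Pi)$, and
\[
[\Jac^{\tau \times \delta}(\Pi)]
= 2\,[\delta \times \tau] \otimes T + (1 \otimes \delta) \rtimes [\Jac^{\tau \times \delta}(\pi)].
\]
By the same two propositions, the part of the last term with first factor $\tau^\flat$ is
$(m-1-u)_+ \cdot \tau^\flat \otimes [\delta \rtimes T^-]$.
This vanishes unless $m \geq 3$, in which case $\delta \rtimes T^- = T$. Therefore
\begin{equation}\label{eq.total}
\nu(\Pi) = 2 + (m-1-u)_+.
\end{equation}

(1) If $u<m$, then $\pi^\sharp$ is irreducible and $\nu(\Pi) = \nu(\pi^\sharp)$.
By \eqref{eq.once} and \eqref{eq.pos}, $\pi^\flat$ is not a constituent of $\Pi$.
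So $\soc(\Pi) = \pi^\sharp$ by \eqref{eq.soc}, and $\Pi = \pi^\sharp$ by Lemma \ref{mvw}.

(2) If $u=m$, then $\pi^\sharp$ is irreducible, $\nu(\Pi)=2$ and $\nu(\pi^\sharp)=1$.
Thus $\Pi \neq \pi^\sharp$, and $\pi^\flat$ occurs at most once in $[\Pi]$.
By \eqref{eq.once}, \eqref{eq.soc} and Lemma \ref{mvw}, $\Pi$ is semisimple and equal to $\pi^\sharp \oplus \pi^\flat$.

(3) If $u>m$, then by \eqref{eq.pos} and \eqref{eq.sharp}, no summand of $\pi^\sharp$ embeds in $\Pi$.
So $\soc(\Pi) = \pi^\flat$.
By \eqref{eq.once}, $\Pi$ is reducible, so $\pi^\flat$ occurs at least twice by Lemma \ref{mvw}.
It occurs at most twice since $\nu(\Pi)=2$.

(4) Here $u \geq 0$ is arbitrary. Write $\pi_1 = L(\tau_1;T_1)$.
By (1)--(3), we have $\pi \hookrightarrow \delta \rtimes \pi_1$ if and only if one of the following holds:
\begin{enumerate}
\item[($\sharp$)]
$\tau_1 = \tau$, $T \hookrightarrow \delta \rtimes T_1$ and $u \leq m_\delta(T_1)$;
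\item[($\flat$)]
$T_1 = T$, $u_\delta(\tau_1)>0$, $\tau = \tau_1^\flat$ and $u_\delta(\tau_1) \geq m$.
\end{enumerate}
By Proposition \ref{temp}, ($\sharp$) means that $m \geq u+2$ and $\pi_1 = L(\tau;T^-)$.
In ($\flat$), we have $u_\delta(\tau_1) = u+1$ by Proposition \ref{d=u}, so the last inequality reads $m \leq u+1$.
It remains to consider an irreducible $\tau_1$ with $\tau \hookrightarrow \delta \times \tau_1$.
It is unique by the remark after Proposition \ref{rec}.
It is negative, since $\delta \otimes \tau_1$ occurs in $\mu^*(\tau)$
and all second factors in $\mu^*$ of a negative representation are negative.
Finally $u_\delta(\tau_1)>0$, since otherwise $\tau = L(\tau_1;\delta)$ would not be negative.
\end{proof}

\subsection{The non-self-dual case}
\begin{proof}[Proof of Theorem \ref{general} and Corollary \ref{two}]
If $x+y<0$, then $\Delta \times \tau$ is negative and SI,
and $\Delta \rtimes \pi \hookrightarrow \Delta \times \tau \rtimes T$.
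So (1) follows from Lemma \ref{lead} (3).

If $x+y \geq 0$ and $\rho|\cdot|^x$ is self-dual, then $x=0$, so $y=0$ and $\Delta$ is self-dual.
Thus Proposition \ref{rec} applies in (2), and each step shortens the segment by one.

For (3), the condition is necessary by Lemma \ref{mvw}.
To see that it is sufficient, we may assume that $x+y \leq 0$.
Then $\Delta \rtimes \pi$ is SI, by (1) if $x+y<0$, and by (1) and Proposition \ref{rec} if $x+y=0$.
By Lemma \ref{mvw}, the condition says that its socle is isomorphic to its cosocle.
The socle is then a direct summand, and so it is everything.

The step \eqref{eq.rec} preserves the length and the multiplicity-freeness of the socle.
The recursion reaches a self-dual segment exactly when $\rho$ is self-dual, $x,y \in (1/2)\Z$ and $x \geq -y \geq 0$,
and it then arrives at $\delta \rtimes L(\tau_*;T_*)$.
This gives the assertions on the length and the multiplicities in Corollary \ref{two}.
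A summand of the socle determines $\pi$ in the self-dual case by Theorem \ref{main} (4),
and in case (1) by the injectivity of $\tau \mapsto \soc(\Delta \times \tau)$.
In case (2), the summand $S_\chi^{(k+1)}(\pi_i')$ determines $k$ and $\pi_i'$.
By induction it determines $\pi_0$, and hence $\pi = S_\chi^{(k)}(\pi_0)$.
\end{proof}

\subsection{The highest derivative}
\begin{proof}[Proof of Corollary \ref{highest}]
Apply Theorem \ref{main} (4) with $\delta = \rho$ as long as possible.
The first $t$ steps are of type ($\sharp$), and each lowers $m$ by two.
After them we have $m \leq u+1$.
A step of type ($\flat$) raises $u$ by one, so this inequality persists.
The remaining steps thus remove one copy of $\rho$ from $\tau$ at a time, until it becomes $\rho$-reduced.
There are $l$ of them, and they end with $\tau_0$.
With $k=l+t$, we obtain irreducible representations
\[
\pi_0 = L(\tau_0;T_t),\ \pi_1,\ \dots,\ \pi_k = \pi, \qquad \pi_{j+1} \hookrightarrow \rho \rtimes \pi_j,
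\]
where $\pi_0$ is $\rho$-reduced.
Since $\pi_j \hookrightarrow \rho^j \rtimes \pi_0$,
Frobenius reciprocity and Tadi{\'c}'s formula show that the highest derivative of $\pi_j$ is
$D_\rho^{(j)}(\pi_j) = c_j \pi_0$ with $c_j \geq 1$, and that
\begin{equation}\label{eq.double}
D_\rho^{(j+1)}(\rho \rtimes \pi_j) = 2c_j \pi_0.
\end{equation}

Let $d_j$ be the value of $u-m$ for $\pi_j$. It is strictly decreasing in $j$.
We claim that $c_{j+1}=1$ if $d_j \geq 0$.
Indeed, $c_j=1$ by induction.
By Theorem \ref{main} (2) and (3), $[\rho \rtimes \pi_j]$ contains two constituents, counted with multiplicity,
that are isomorphic to subrepresentations, and $\pi_{j+1}$ is one of them.
Each contributes to \eqref{eq.double}, so $c_{j+1}=1$.
If $d_j<0$, then $\pi_{j+1} = \rho \rtimes \pi_j$ and $c_{j+1} = 2c_j$.
The steps of type ($\flat$) have $d_j \geq 0$,
and the values of $d_j$ in the steps of type ($\sharp$) are $u-m+2i$ for $1 \leq i \leq t$.
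Exactly $c$ of these are negative. Hence $c_k = 2^c$, which proves (1).

The same argument shows that the representations in (2) are exactly the ends of the chains of length $k$
starting at the given $\rho$-reduced representation.
By Theorem \ref{main} (4), different chains have different ends.
While $u-m>0$, there is one choice for the next term, and $u-m$ drops by one.
When $u-m=0$, there are two choices.
From then on $u-m<0$, and there is again one choice at each step.
This proves (2).
\end{proof}

\end{document}
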